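\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Incentives and Coordination in Bottleneck Models:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bottleneck game of Babaioff and Oren, $n$ agents decide when to join an observable queue. A step spent outside costs $1$ and a step spent in line costs $w$. Babaioff and Oren determined the inefficiency of symmetric equilibria, against both the unrestricted and the symmetric optimum, when $n$ is large and when $w$ is large. The two regimes required separate arguments.

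We give a short proof that handles them together. For all $n\ge2$ and $w>2$ we show that (i) an agent's cost in a symmetric equilibrium lies roughly between the maximum and the sum of $n$ and $\sqrt{wn}$, and (ii) the optimal symmetric social cost lies roughly between the maximum and the sum of $\binom n2$ and $\sqrt{2w}\sum_{j<n}\sqrt j$. Each bound comes from a one-step inequality for an explicit function. The proof also gives smaller error terms, and its upper bound applies to all Nash equilibria.
\end{abstract}

\section{Introduction}
Vickrey's bottleneck model \cite{Vickrey} describes commuters who must all pass through a road segment of limited capacity, and who time their trips to balance delay against standing in traffic. Babaioff and Oren \cite{BO} introduced a version with finitely many agents who can see the queue. They asked how much is lost at a symmetric equilibrium, and whether selfishness or symmetry is to blame. Their main result answers both questions in two parameter regimes. This paper gives a simpler, self-contained proof of that result.

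\xhdr{The Model}
A server processes one agent per time step, in order of arrival, with ties broken at random. There are $n$ agents, all initially outside the queue. At every step each agent outside observes the system and chooses whether to enter. Until he is processed he pays $1$ per step outside and $w$ per step in line. As in the main theorems of \cite{BO}, we assume throughout that $n\ge2$ and $w>2$.

\xhdr{Solution Concept}
A profile is \emph{symmetric} if all agents use the same entry probability, and this probability depends only on the numbers of agents outside and in line. A \emph{symmetric equilibrium} is a symmetric profile that is a Nash equilibrium. We compare the social cost $C_{n,w}(S)$ of such an equilibrium $S$ with two benchmarks: the least social cost $SC(n,w)$ of any profile, and the infimum $OPT(n,w)$ of the social costs of symmetric profiles.

\xhdr{Our Results}
The main result of \cite{BO} consists of the following four theorems, numbered as they are there. Each holds uniformly over symmetric equilibria $S$. All constants in our $O(\cdot)$ notation are absolute. The first two theorems measure the total loss.

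\begin{theorem}\label{thm:1}
For fixed $w$, the ratio $C_{n,w}(S)/SC(n,w)$ tends to $2$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:2}
For each $n$ and all sufficiently large $w$,
\[
\frac{C_{n,w}(S)}{SC(n,w)}=2\sqrt{\frac wn}\cdot\Big(1+O\Big(\frac1{\sqrt n}\Big)\Big).
\]
\end{theorem}

Here the error is relative, as in the formal version \cite[Corollary 4.4]{BO}. The introduction of \cite{BO} calls it additive, but Appendix \ref{app} shows that this cannot be taken literally. The other two theorems isolate the loss due to incentives.

\begin{theorem}\label{thm:3}
For fixed $w$, the ratio $C_{n,w}(S)/OPT(n,w)$ tends to $2$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:4}
For each $n$ and all sufficiently large $w$,
\[
\frac{C_{n,w}(S)}{OPT(n,w)}=\frac{3}{2\sqrt2}+O\Big(\frac1{\sqrt n}\Big).
\]
\end{theorem}

We derive all four from two estimates that hold for every $n$ and $w$, Theorems \ref{thm:eq} and \ref{thm:opt}. Much of the original proof is spent finding out how the unknown entry probabilities behave in each regime. Three ideas let us avoid that question.
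\begin{itemize}
\item \emph{One deviation gives both equilibrium upper bounds.} An agent enters an empty queue as soon as entering costs no more than a certain potential. If entering costs more, then the others are entering quickly enough that the fall in the potential pays for his wait. This replaces two inductions, a case analysis of the entry probability, and a further induction showing that entry probabilities vanish as $w$ grows \cite[Propositions 4.6, 4.10, 4.13 and Appendix C]{BO}.
\item \emph{One state gives the equilibrium lower bound for large $w$.} We look at the state where the cost is furthest below an explicit function. Two moments of a binomial variable show that the gap there is at most $2$. The original argument needs both the sharp upper bound and the vanishing of the entry probabilities \cite[Proposition 4.16]{BO}.
\item \emph{One function bounds the symmetric optimum from both sides.} The lower bound is the inequality $1+y^2/4\ge y$, valid for any entry probability. Its equality case gives a strategy that is asymptotically optimal in both regimes. This replaces two strategies, their separate asymptotic estimates, and an analysis of the optimal entry probability \cite[Sections 5.1 and 5.2]{BO}.
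\end{itemize}

The shorter proof also gives more. Theorems \ref{thm:1} and \ref{thm:3} hold whenever $w=o(n)$. Theorems \ref{thm:2} and \ref{thm:4} hold for all $w\ge n^2$, and their error terms improve to $O(\frac{\ln n}{n})$ for $w\ge n^3$. Finally, Babaioff and Oren suspected that symmetric equilibria are the worst Nash equilibria. Our bounds confirm this up to a factor $1+o(1)$ when $n\to\infty$ and $w/n$ tends to $0$ or to $\infty$.

\xhdr{Related Work}
The closest work is \cite{BO}, which contains the only earlier proof of these theorems that we know of. We take several ideas from it and reprove them: the equilibrium conditions in Lemma \ref{lem:eq}, the lower bound $n-1$, and the division of play into rounds in Section \ref{sec:opt-ub}. Our first potential has the same general shape as their ``nice'' upper bound functions. The entry probability in Section \ref{sec:opt-ub} is essentially the one they find for large $w$. They also prove that symmetric equilibria exist, a fact on which our proofs do not rely.

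The tools we use are standard. Bounding an expected cost by the one-step change of a potential is the additive drift method \cite{Hajek,HeYao}, surveyed by Lengler \cite{Lengler}. The extremal-state argument is the discrete maximum principle.

Haviv and Ravner \cite{HR} survey games of arrival timing. A price of anarchy tending to $2$ also appears in the concert queueing game \cite{JS}, where the queue is unobservable. The trade-off between idle steps and simultaneous entries arises in contention resolution as well, with selfish agents \cite{FMN} and with costly collisions \cite{BY}. There, simultaneous attempts fail and no queue forms.

\xhdr{Paper Outline}
Section \ref{sec:model} defines the game, and Section \ref{sec:two} uses two players to motivate our functions. Section \ref{sec:eq} treats equilibria and proves Theorems \ref{thm:1} and \ref{thm:2}. Section \ref{sec:opt} treats the symmetric optimum and proves Theorems \ref{thm:3} and \ref{thm:4}. Appendix \ref{app} recovers the technical theorems of \cite{BO}.

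\section{Model and Preliminaries}\label{sec:model}
At the start of a step there are $m$ agents outside and $k$ in line; initially $(m,k)=(n,0)$. The agents outside choose independently whether to enter, with probabilities that may depend on the public history. Those who enter are appended to the line in uniformly random order. The first agent in line, if there is one, is then processed and leaves. Finally, each agent still in line pays $w$ and each agent still outside pays $1$.

An agent's cost is his expected total payment, and the social cost is the sum of these costs. A profile is a Nash equilibrium if no agent can lower his cost by changing his own strategy. In a symmetric profile $S$ the common entry probability is a function of $(m,k)$, and each agent has cost $c_{n,w}(S)=C_{n,w}(S)/n$. The $j$-th agent to be processed pays at least $j-1$, with equality under sequential entry, so
\[
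SC(n,w)=\binom n2 .
\]
We write $H_n=\sum_{j=1}^n 1/j$ and $x^+=\max\{x,0\}$.

\subsection{Basic observations}
It is convenient to \emph{charge} an agent for all his time in line at the moment he enters. The \emph{view} of an agent outside is the pair $(r,k)$, where $r=m-1$ counts the \emph{other} agents outside.

\begin{observation}\label{obs:step}
Suppose an agent has view $(r,k)$. Let $X$ be the number of other agents who enter in this step, and let $\lambda$ be its expectation given the history.
\begin{itemize}
\item If he enters, his expected charge is $w(k+\lambda/2)$.
\item If he waits, he is charged $1$ and his view becomes $(r-X,(k+X-1)^+)$. Thus $r+k$ falls by exactly $1$, unless $k=X=0$, in which case it is unchanged.
\end{itemize}
\end{observation}
\begin{proof}
If he enters he pays $w$ for each agent ahead of him, and each of the $X$ other entrants is ahead with probability $1/2$. The second item restates the rules.
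\end{proof}

\begin{observation}\label{obs:drift}
Let $a_1,a_2,\ldots$ be nonnegative random charges, and let $\Phi_1,\Phi_2,\ldots$ be uniformly bounded random potentials with $\Phi_1$ constant.
\begin{enumerate}
\item[(a)] If $\Phi_t\ge0$ and $\E[a_t]\le\E[\Phi_t-\Phi_{t+1}]$ for all $t$, then $\E[\sum_t a_t]\le\Phi_1$.
\item[(b)] If $\Phi_t\to0$ almost surely and $\E[a_t]\ge\E[\Phi_t-\Phi_{t+1}]$ for all $t$, then $\E[\sum_t a_t]\ge\Phi_1$.
\end{enumerate}
\end{observation}
\begin{proof}
Sum over $t\le T$ and let $T\to\infty$, using bounded convergence in (b).
\end{proof}

\section{Warm-up -- Two Players}\label{sec:two}
The smallest game already shows where the square root comes from.

\begin{claim}[{\cite[Claim 3.1]{BO}}]\label{clm:two}
With two agents, every symmetric equilibrium has $c_{2,w}(S)=\sqrt{w/2}$.
\end{claim}
\begin{proof}
Let $q$ be the initial entry probability and $c$ the cost. If $q=0$ an agent gains by entering. If $q=1$ he gains by waiting, since $w/2>1$. So he is indifferent. An agent left alone enters for free, and therefore $wq/2=c=1+(1-q)c$. Hence $q=1/c$ and $c^2=w/2$.
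\end{proof}

Informally, the same two equations govern larger games. Let $v(r)$ be the cost of facing $r$ opponents and an empty queue. Entering gives $v(r)=w\lambda/2$. When simultaneous entries are rare, waiting gives $\lambda v'(r)\approx1$. Together these suggest $(v^2)'\approx w$, that is, $v(r)\approx\sqrt{wr}$. We use this only to choose the two functions of the next section, both of which are modifications of $\sqrt{wr}$.

\section{Bounds on the Cost of Symmetric Equilibria}\label{sec:eq}

\begin{theorem}\label{thm:eq}
Every symmetric equilibrium $S$ satisfies
\[
\max\Big\{n-1,\ \sqrt{w(n-H_n)}-2\Big\}\ \le\ c_{n,w}(S)\ \le\ n-1+\min\Big\{\sqrt{w(n-1)},\ \frac{w}{\sqrt2}\Big\}.
\]
The upper bound holds for every agent in every Nash equilibrium.
\end{theorem}

Since $C_{n,w}(S)/SC(n,w)=2c_{n,w}(S)/(n-1)$, we obtain Theorem \ref{thm:1} in the following form.

\begin{corollary}\label{cor:eq-small}
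Every symmetric equilibrium satisfies
$\displaystyle 2\le \frac{C_{n,w}(S)}{SC(n,w)}\le 2+\frac{\sqrt2\,w}{n-1}$.
\end{corollary}

For the other regime, put
\[
\delta=\frac{\ln n}{n}+\sqrt{\frac nw}.
\]
Theorem \ref{thm:eq} places $c_{n,w}(S)/\sqrt{wn}$ between $1-H_n/n-2/\sqrt{wn}$ and $1+\sqrt{n/w}$. This gives the next corollary. It implies Theorem \ref{thm:2}, because $\delta=O(1/\sqrt n)$ for $w\ge n^2$.

\begin{corollary}\label{cor:eq-large}
Every symmetric equilibrium satisfies
\[
C_{n,w}(S)=(1+O(\delta))\,n\sqrt{wn}
\qquad\text{and}\qquad
\frac{C_{n,w}(S)}{SC(n,w)}=(1+O(\delta))\cdot2\sqrt{\frac wn}.
\]
\end{corollary}

Theorem \ref{thm:eq} follows from the three propositions below, the last two applied to the initial view $(n-1,0)$.

\subsection{An Upper Bound for All $w$}
For $r\ge0$ define
\[
h(r)=w\sqrt{\frac{1-e^{-2r/w}}{2}}\ \le\ \min\Big\{\sqrt{wr},\ \frac w{\sqrt2}\Big\}.
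\]
As the square root of an increasing concave function, $h$ is increasing and concave. Differentiating $h^2$ gives
\begin{equation}\label{eq:h}
\frac2w\,h(r)h'(r)=e^{-2r/w}\qquad(r>0).
\end{equation}

\begin{proposition}\label{prop:ub}
Against any strategies of the other agents, an agent has a strategy of cost at most $n-1+h(n-1)$.
\end{proposition}
\begin{proof}
Let the potential be $\Phi=r+k+h(r)$ while the agent is outside with view $(r,k)$, and $0$ once he has entered. With $X$ and $\lambda$ as in Observation \ref{obs:step}, his strategy is:
\begin{center}
\emph{enter if and only if $k=0$ and $w\lambda/2\le r+h(r)$.}
\end{center}
By Observation \ref{obs:drift}(a), it suffices to check that in every step his expected charge is at most the expected fall in $\Phi$. If he enters, this is the entry condition. If he waits with $k\ge1$, then $r+k$ falls by $1$ and $h(r)$ does not rise.

Suppose he waits with $k=0$. Then $\lambda>2h(r)/w$ and $\lambda>2r/w$; in particular $\lambda>0$, so $r\ge1$. Let $q_1,\ldots,q_r$ be the others' entry probabilities, whose sum is $\lambda$. By concavity and \eqref{eq:h},
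\[
\E[h(r)-h(r-X)]\ \ge\ \lambda h'(r)\ \ge\ e^{-2r/w}\ \ge\ e^{-\lambda}\ \ge\ \prod_{j=1}^r(1-q_j)\ =\ \Pr[X=0].
\]
The expected fall in $r+k$ is $\Pr[X\ge1]$. So the expected fall in $\Phi$ is at least $1$, which is his charge.
\end{proof}

\subsection{Lower Bounds}
Fix a symmetric equilibrium $S$ and an agent. Call a view \emph{reachable} if he has it with positive probability under $S$. For such a view let $v(r,k)$ be his expected cost from then on. It is finite by Proposition \ref{prop:ub}, and $c_{n,w}(S)=v(n-1,0)$. No other strategy gives him a smaller cost from a reachable view, since he could switch to it the first time that view occurs. Hence each action that he takes there with positive probability costs exactly $v(r,k)$.

\begin{lemma}\label{lem:eq}
Let $(r,k)\ne(0,0)$ be a reachable view with entry probability $q$. Let $X\sim\mathrm{Bin}(r,q)$ and $\lambda=rq$. Then the view $(r-X,(k+X-1)^+)$ is almost surely reachable, and
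\[
\frac{w\lambda}2\ \le\ v(r,k)\ =\ 1+\E\big[v(r-X,(k+X-1)^+)\big].
\]
\end{lemma}
\begin{proof}
The inequality is trivial if $q=0$, and otherwise $v(r,k)=w(k+\lambda/2)$. If $q=1$, this cost is $w(k+r/2)>k+r$, whereas staying outside until the line empties costs only $k+r$. So $q<1$. The agent therefore waits with positive probability, which gives the remaining claims.
\end{proof}

\subsubsection{A Bound that is Tight for Small $w$}
\begin{proposition}[{\cite[Claim 4.7]{BO}}]\label{prop:lb1}
Every reachable view satisfies $v(r,k)\ge r+k$.
\end{proposition}
\begin{proof}
We show by induction on $j$ that $r+k\ge j$ implies $v(r,k)\ge j$. The case $j=0$ is trivial. The induction step is the equality in Lemma \ref{lem:eq}, since $r+k$ falls by at most $1$ in a step.
\end{proof}

\subsubsection{A Bound that is Tight for Large $w$}
For integers $r\ge0$ define $\ell_r\ge0$ by
\[
\ell_r^2=w\sum_{j=1}^r\frac j{j+1}=w(r+1-H_{r+1}).
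\]
We need two properties of this sequence:
\begin{equation}\label{eq:l}
\ell_r^2-\ell_{r-x}^2\le \frac{wrx}{r+1}
\qquad\text{and}\qquad
(\ell_r-\ell_{r-x})^2\le\frac{wx^2}{r+1}
\qquad(r\ge1,\ 0\le x\le r).
\end{equation}
The first holds term by term, and for $x=r$ it reads $\ell_r^2/r^2\le w/(r+1)$. For the second, note that $\ell_j^2\ge wj/2$. So for $j\ge1$ we have $\ell_{j+1}^2\le\ell_j^2+w\le(1+1/j)^2\ell_j^2$, which means that $\ell_j/j$ is nonincreasing. Hence $0\le\ell_r-\ell_{r-x}\le x\ell_r/r$, and squaring gives the claim.

\begin{proposition}\label{prop:lb2}
Every reachable view satisfies $v(r,k)\ge\ell_r-2$.
\end{proposition}
\begin{proof}
Among the finitely many reachable views, choose one that maximizes $\ell_r-v(r,k)$, and write $v=v(r,k)$. We may assume that $v<\ell_r$. Then $r\ge1$ and $v^2<w(r+1)$.

Let $X$ and $\lambda$ be as in Lemma \ref{lem:eq}, and let $D=\ell_r-\ell_{r-X}$. By maximality, $D\ge v-v(r-X,(k+X-1)^+)$, so the lemma gives $\E[D]\ge1$. On the other hand, by \eqref{eq:l},
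\[
2\ell_rD=(\ell_r^2-\ell_{r-X}^2)+D^2\ \le\ w\,\frac{rX+X^2}{r+1}=w\Big(X+\frac{X(X-1)}{r+1}\Big).
\]
Take expectations, and use $\E[X(X-1)]=r(r-1)q^2\le\lambda^2$ and $\lambda\le2v/w$:
\[
\ell_r\ \le\ \ell_r\,\E[D]\ \le\ \frac w2\Big(\lambda+\frac{\lambda^2}{r+1}\Big)\ \le\ v+\frac{2v^2}{w(r+1)}\ \le\ v+2.\qedhere
\]
\end{proof}

\section{Bounds on the Cost of the Symmetric Optimum}\label{sec:opt}
For $m\ge1$ let $f_m=\sqrt{2w(m-1)}$ and $F_m=f_1+\cdots+f_m$, and let $F_0=0$.

\begin{theorem}\label{thm:opt}
The optimal symmetric cost satisfies
\[
\max\Big\{\binom n2,\ F_n-n\Big\}\ \le\ OPT(n,w)\ \le\ \binom n2+F_n .
\]
\end{theorem}

The bound $F_n\le(n-1)\sqrt{2wn}$ gives our first corollary. Together with Corollary \ref{cor:eq-small} it proves Theorem \ref{thm:3}.

\begin{corollary}\label{cor:opt-small}
We have $\displaystyle 1\le \frac{OPT(n,w)}{SC(n,w)}\le1+2\sqrt{\frac{2w}n}$.
\end{corollary}

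For the other regime, comparison with an integral gives
\begin{equation}\label{eq:int}
\tfrac23\sqrt{2w}\,(n-1)^{3/2}\ \le\ F_n\ \le\ \tfrac23\sqrt{2w}\,n^{3/2}.
\end{equation}
Since $|OPT(n,w)-F_n|\le n^2$, it follows that $OPT(n,w)/(n\sqrt{wn})=\frac{2\sqrt2}3+O(\delta)$. This quotient is also bounded away from $0$, because $F_n\le OPT(n,w)+n\le3\,OPT(n,w)$. Corollary \ref{cor:eq-large} now yields Theorem \ref{thm:4} in the following form.

\begin{corollary}\label{cor:opt-large}
Every symmetric equilibrium satisfies
$\displaystyle\frac{C_{n,w}(S)}{OPT(n,w)}=\frac3{2\sqrt2}+O(\delta)$.
\end{corollary}

We turn to the proof of Theorem \ref{thm:opt}. For $m\ge2$ and $0\le j<m$, the ratio $f_{m-j}/f_m=\sqrt{1-j/(m-1)}$ lies between $1-j/(m-1)$ and $1$. Summing over $0\le j<x$ gives
\begin{equation}\label{eq:F}
f_m\Big(x-\frac1{m-1}\binom x2\Big)\ \le\ F_m-F_{m-x}\ \le\ f_m\,x\qquad(0\le x\le m).
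\end{equation}
The right inequality is also true for $m=1$. If each of $m$ agents enters with probability $p$, then the number $Y$ of entrants satisfies
\begin{equation}\label{eq:Y}
\E[Y]=mp,\qquad \E\binom Y2=\binom m2p^2,\qquad w\,\E\binom Y2=m\cdot\frac{(pf_m)^2}4 .
\end{equation}

\subsection{An Upper Bound on $OPT(n,w)$}\label{sec:opt-ub}
\begin{proposition}
Some symmetric profile has social cost at most $\binom n2+F_n$.
\end{proposition}
\begin{proof}
Let agents enter only when the line is empty. A lone agent then enters at once, and each of $m\ge2$ agents enters with probability $p=2/f_m<1$. Start a new \emph{round} at each step that begins with an empty line. We apply Observation \ref{obs:drift}(a) to the rounds, with potential $\binom m2+F_m$.

A round with $m\le1$ has cost $0$ and potential $0$. A round with $m\ge2$ and $Y$ entrants lasts $\max\{Y,1\}$ steps, and its social cost is
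\[
Y(m-Y)+w\binom Y2+m\cdot\mathbf 1[Y=0].
\]
The first term is at most $\binom m2-\binom{m-Y}2$. By \eqref{eq:Y}, the other two have total expectation $m+m(1-p)^m$. They are paid for by $F$, since \eqref{eq:F} and \eqref{eq:Y} give
\[
\E[F_m-F_{m-Y}]\ \ge\ f_m\Big(mp-\frac{mp^2}2\Big)=m+m(1-p).\qedhere
\]
\end{proof}

\subsection{A Lower Bound on $OPT(n,w)$}
We already know that $OPT(n,w)\ge SC(n,w)=\binom n2$, so the next proposition completes the proof of Theorem \ref{thm:opt}.

\begin{proposition}
Every symmetric profile has social cost at least $F_n-n$.
\end{proposition}
\begin{proof}
We may assume that the social cost is finite, so almost surely every agent enters. We apply Observation \ref{obs:drift}(b) to single steps, with potential $F_m-m$. Consider a step with $m\ge1$ agents outside, entry probability $p$ and $Y$ entrants. Whatever the length of the line, the total charge is at least $m-Y+w\binom Y2$. By \eqref{eq:Y} and the inequality $1+y^2/4\ge y$, its expectation is at least
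\[
m\Big(1+\frac{(pf_m)^2}4\Big)-mp\ \ge\ mp\,f_m-mp\ =\ \E[f_mY-Y].
\]
By \eqref{eq:F}, this is at least the expected fall in $F_m-m$.
\end{proof}

\appendix
\section{Recovering the Statements of Babaioff and Oren}\label{app}
The four main theorems are deduced in \cite{BO} from three technical ones. We check that our bounds imply these too, apart from one boundary case in which the printed statement is false. We then justify our reading of Theorem \ref{thm:2}. Nothing above depends on this appendix.

\xhdr{Theorem 4.1 of \cite{BO}}
This asserts that $n-1\le c_{n,w}(S)\le n+w\cdot O(\ln n)$. Our Theorem \ref{thm:eq} gives it with $1/\sqrt2$ in place of $O(\ln n)$.

\xhdr{Theorem 4.3 of \cite{BO}}
This asserts that, for some $\eps=\eps_n(w)\le1$ that decreases to $0$ as $w\to\infty$,
\[
(1-\eps)^{n-1}\sqrt{w(n-2\ln n)}\ \le\ c_{n,w}(S)\ \le\ \frac e{e-1}\,n+(1+\eps)\sqrt{wn+2w\sqrt{n-1}}.
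\]
Our upper bound is smaller for every $\eps\ge0$. For $n\ge3$ we have $H_n\le1+\ln n\le2\ln n$ and $n-H_n\ge1$, so our lower bound implies theirs with $\eps=\min\{1,2/\sqrt w\}$. For $n=2$ the printed lower bound fails for large $w$, by Claim \ref{clm:two}, since $2-2\ln2>1/2$. Our coefficient $2-H_2=1/2$ is the exact one.

\xhdr{Theorem 5.1 of \cite{BO}}
Its first part asserts that $\binom n2\le OPT(n,w)\le(1+o(1))\binom n2$ for fixed $w$ and $n\to\infty$. This follows from Corollary \ref{cor:opt-small}. Its second part asserts that, for fixed $n$ and $w\to\infty$,
\[
(1-o(1))\,\tfrac23\sqrt{2w}\,(n-1)^{3/2}\ \le\ OPT(n,w)\ \le\ (1+o(1))\sqrt{2w}\,\big(\tfrac23n^{3/2}+\sqrt n\big).
\]
This follows from \eqref{eq:int}, since our Theorem \ref{thm:opt} gives $OPT(n,w)/F_n\to1$.

\xhdr{The Error Term in Theorem \ref{thm:2}}
Take $n=3$, where the ratio $C_{3,w}(S)/SC(3,w)$ equals $c=c_{3,w}(S)$. The initial entry probability $q$ is positive because $c$ is finite, so $c=wq$. We have $v(0,1)=1$, and $v(1,0)=\sqrt{w/2}$ by Claim \ref{clm:two}. Thus Lemma \ref{lem:eq} gives
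\[
c=1+(1-q)^2c+2q(1-q)\sqrt{w/2}+q^2 .
\]
With $a=c/\sqrt w=q\sqrt w$, this reads $a^2(2-q)=1+\sqrt2\,a(1-q)+q^2$. By Theorem \ref{thm:eq}, $a$ is bounded. So as $w\to\infty$ we have $q\to0$, and $a$ tends to the positive root of $2a^2=1+\sqrt2\,a$, which is $1.144\ldots$. Since $2/\sqrt3=1.154\ldots$, the difference between the ratio and $2\sqrt{w/3}$ is unbounded. The error in Theorem \ref{thm:2} therefore cannot be an additive term independent of $w$.

\end{document}
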